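# The maximal subgroups of $E_7(q)$: the remaining cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craven classified the maximal subgroups of the almost simple groups with socle $F_4(q)$, $E_6(q)$ or ${}^2E_6(q)$. For $E_7(q)$ he left four questions open: whether $\mathrm{PSL}_2(7)$, $\mathrm{PSL}_2(8)$ or $\mathrm{Alt}(6)$ gives a further maximal subgroup, and the exact structure of the subgroups of type $A_2$. We answer all four, without a computer. This extends the classification to $E_7(q)$ for every $q$.

## 1. Introduction

The main theorem of [C1] lists the maximal subgroups of all almost simple groups with socle $F_4(q)$, $E_6(q)$ or ${}^2E_6(q)$. The best result known for $E_7(q)$ is the following. It builds on work of Borovik, Liebeck, Seitz, Litterick and others.

**Theorem** (Craven [C3, Theorem 1.1]). *Let $\bar G$ be almost simple with socle $G=E_7(q)$, where $q$ is a power of $p$. A maximal subgroup of $\bar G$ not containing $G$ either appears in Table 1.1 or Table 4.1 of [C3], or is $N_{\bar G}(H)$, where*
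$$H\cong \mathrm{PSL}_2(7)\text{ or }\mathrm{Alt}(6)\text{ and }p\neq2,3,\qquad\text{or}\qquad H\cong\mathrm{PSL}_2(8)\text{ and }p=2.\tag{1}$$

This gives a complete list when $q$ is a power of $3$. The only other complete cases were $q=2$ [BBR] and $q=4$ [C3]. For $p\ge5$, [C3] also leaves open whether the subgroups $\mathrm{PGL}_3(q).2$ and $\mathrm{PGU}_3(q).2$ of $\mathrm{Inndiag}(G)$ lie in $G$. Korhonen [Ko] answered the analogous question for a $2$-local subgroup.

Let $\mathbf G$ be the adjoint group of type $E_7$ over an algebraically closed field $k$ of characteristic $p\ge0$. Let $\mathrm{Aut}^+(\mathbf G)$ be generated by the inner automorphisms and, if $p>0$, the standard Frobenius map. Following Craven, a subgroup $H$ is *strongly imprimitive* if it lies in a proper, closed, positive-dimensional subgroup that is stable under $N_{\mathrm{Aut}^+(\mathbf G)}(H)$.

Our new results are as follows.

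**Theorem A.** *Every subgroup $H\le\mathbf G$ as in (1) is strongly imprimitive.*

**Theorem B.** *Let $p\ge5$, and let $X=\mathrm{PGL}_3(q)$ or $\mathrm{PGU}_3(q)$ be a subgroup of $G=E_7(q)$ arising from the maximal $A_2$ of $\mathbf G$. Let $\delta,\phi\in\mathrm{Out}(G)$ be the diagonal and the standard field automorphism.*

1. *If $q\equiv\pm1,\pm5\pmod{24}$, then $N_G(X)=X.2$, and there are two $G$-classes of each type. The stabilizer of a class is $\langle\phi\rangle$, except that it is $\langle\delta\phi\rangle$ when $X$ is unitary and $6$ is a non-square modulo $p$.*
2. *If $q\equiv\pm7,\pm11\pmod{24}$, then $N_G(X)=X$, and there is one $G$-class of each type, stable under $\mathrm{Out}(G)$.*

If $H$ is strongly imprimitive and $N_{\bar G}(H)$ is maximal, then $N_{\bar G}(H)$ arises from a positive-dimensional subgroup [C3, §2.1], so it is already in the tables. Craven's theorem therefore gives the following.

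**Main Theorem.** *For every prime power $q$, the maximal subgroups of an almost simple group with socle $E_7(q)$ that do not contain the socle are those given by Tables 1.1 and 4.1 of [C3], with the $A_2$ entries as in Theorem B.*

Thus $E_8$ is the only exceptional type that remains. The Main Theorem depends on the preprint [C3], and hence on the computations there. The proofs below use no machine computation.

For $\mathrm{PSL}_2(7)$ and $\mathrm{Alt}(6)$, we describe the relative position of two generating subgroups $\mathrm{Sym}(4)$ by one element of $\mathrm{SO}_5$ (§§3–5). For $\mathrm{PSL}_2(8)$, we attach to each involution a vector in the minimal orbit on the $56$-dimensional module (§6). Theorem B is proved in §7.

## 2. Quoted results

Let $M$ be the $56$-dimensional module for the simply connected cover of $\mathbf G$, with invariant alternating form $\beta$. Let $L$ be the non-trivial composition factor of the adjoint module. It is self-dual, of dimension $133$, or $132$ if $p=2$.

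**Lemma 2.1** ([C2, Propositions 4.2 and 4.5–4.7]; see also [C1, §3.1]). *A group $H$ as in (1) is strongly imprimitive in each of these cases:*

* *$H$ lies in a proper parabolic subgroup;*
* *$L^H\ne0$;*
* *$p=2$ and $H$ stabilizes a subspace of $M$ of dimension $1$ or $2$.*

Write $d_n$ for the centralizer dimension of a semisimple element of order $n$ in $\mathbf G$. It is always odd. The next facts are read from the extended Dynkin diagram using Kac coordinates; see also [La] for the lower bounds.

**Lemma 2.2.**

* *$d_2\in\{63,69,79\}$, with centralizer types $A_7$, $A_1D_6$, $E_6T_1$.*
* *Either $d_3=43$, with type $A_2A_5$, or $d_3\ge49$.*
* *$d_4\ge33$, with equality only for type $A_3A_3A_1$ (the square has $d_2=69$) and type $A_4A_2T_1$ (the square has $d_2=63$). If the square has $d_2=63$, then $d_4\in\{33,49\}$.*
* *$d_5\ge27$ and $d_7\ge19$.*

We use the classification of automorphisms of orders $2$ and $3$ of simple algebraic groups [GLS, Chapter 4]. In particular, for $p\ne2,3$, an automorphism of $D_4$ of order dividing $3$ has fixed group of dimension at least $8$. Equality holds only for $\mathrm{PGL}_3$, acting on each $8$-dimensional module as its adjoint module.

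Write $\mathcal P(V)$ for the projective cover of $V$. For $\mathrm{SL}_2(7)$ in characteristic $7$ and $\mathrm{Alt}(6)$ in characteristic $5$, the Brauer trees show that indecomposable projective modules have Loewy length at most $3$. Other indecomposable modules therefore have Loewy length at most $2$. This gives the following observation, of a kind used throughout [C2].

**(L)** For these groups, a simple module that is neither a submodule nor a quotient of a module $N$ occurs only in projective indecomposable summands of $N$.

## 3. Two principal subgroups of $\mathrm{SO}_5$

In §§3–5 we assume $p\ne2,3$.

Let $E=k^3$ have orthonormal basis $e_1,e_2,e_3$. Let $S$ be the space of traceless symmetric $3\times3$ matrices, with form $\mathrm{tr}(st)$. Write $Z_0$ for the traceless part of a matrix $Z$, and $x^{[2]}=(xx^T)_0$. Give $\Lambda=\mathfrak{so}(S)=\Lambda^2S$ the form $-\frac12\mathrm{tr}(\omega\omega')$. For any of these forms, $|v|^2$ means $\langle v,v\rangle$, and a star denotes an adjoint map.

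Let $\rho:\mathrm{SO}(E)\to\mathrm{SO}(S)$ be conjugation. Identify $E$ with $\mathfrak{so}(E)$ by the cross product. Write $J:E\to\Lambda$, $x\mapsto J_x$, for $d\rho$, and put $J_i=J_{e_i}$.

If $x$ is a unit vector, then
$$S=kx^{[2]}\perp S_1\perp S_2,\qquad J_x=\Omega_1+2\Omega_2 .$$
Here the rotations about $x$ have weights $\pm j$ on the plane $S_j$, and $\Omega_j$ is a unit vector of $\Lambda^2S_j$. In particular $J^*J=5$. For $y\perp x$ we have
$$J_y\in (x^{[2]}\wedge S_1)\oplus(S_1\wedge S_2),\tag{2}$$
and both components are injective functions of $y$.

If $x\ne0$ is isotropic, then $J_x$ is a single nilpotent Jordan block with kernel $kx^{[2]}$. Let $\mathcal F_x$ be the flag of kernels of its powers.

The wedge product and the isomorphism $\Lambda^4S\cong S$ give a symmetric $\mathrm{SO}(S)$-equivariant product $\circ:\Lambda\times\Lambda\to S$. Normalize it by $J_x\circ J_x=x^{[2]}$, so that $\Omega_1\circ\Omega_2=\frac14x^{[2]}$.

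For $g\in\mathrm{SO}(S)$ put
$$J'_x=gJ_xg^{-1},\qquad P=J^*J',\qquad\text{so that }P_{ij}=\langle J_i,J_j'\rangle .$$
Replacing $g$ by $g^{-1}$ transposes $P$. Call $g$ **degenerate** if it preserves some flag $\mathcal F_x$, or commutes with $\rho(r)$ for some $r$ of order $3$.

**Lemma 3.1.** *For $\omega\in\Lambda$ put $\bar\omega=JJ^*\omega$ and $C(\omega)=\big(\sum_a(\omega s_a)^2\big)_0$, where $(s_a)$ is an orthonormal basis of $S$. Then*
$$\bar\omega\circ\bar\omega-4\,\bar\omega\circ\omega+2\,\omega\circ\omega+2C(\omega)=0.\tag{3}$$
*Consequently, for every $g\in\mathrm{SO}(S)$,*
$$(PP^T)_0=4\sum_{i,j}P_{ij}\,J_i\circ J'_j=g\big((P^TP)_0\big).\tag{4}$$

*Proof.* All the maps are defined over $\mathbb Z[\frac16,\sqrt2,\sqrt3]$, so it suffices to prove (3) in characteristic $0$. There $\Lambda$ is the sum of irreducible $\mathrm{SO}(E)$-modules of dimensions $3$ and $7$. By the Clebsch–Gordan rule, the equivariant quadratic maps $\Lambda\to S$ form a $3$-dimensional space.

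At $\omega=a\Omega_2+b\Omega_1$, the maps $\bar\omega\circ\bar\omega$, $\bar\omega\circ\omega$, $\omega\circ\omega$ and $C(\omega)$ equal $x^{[2]}$ multiplied by
$$(2a+b)^2,\qquad \tfrac14(2a+b)(a+2b),\qquad \tfrac12ab,\qquad -a^2+\tfrac12b^2 .$$
The first three polynomials are independent, so an equivariant quadratic map is determined by these values. They satisfy (3).

Now sum (3) over $\omega=J'_1,J'_2,J'_3$. We have $\overline{J'_j}=J_{Pe_j}$ and $\sum J'_j\circ J'_j=0$. Also $\sum C(J'_j)=0$, because $\sum (J'_j)^2=-6$ and $\sum s_a^2$ is scalar. This gives the first equality in (4). The second follows by applying the first to $g^{-1}$. ∎

**Lemma 3.2.** *Suppose that $x\neq0$, that $g$ stabilizes the line $kx^{[2]}$, and that $Px\in kx$.*

1. *If $x$ is isotropic, then $g$ preserves $\mathcal F_x$.*
2. *If $x$ is a unit vector and $g$ fixes $x^{[2]}$, then $g\rho(r)g^{-1}=\rho(r)^{\pm1}$, where $r$ is a rotation of order $3$ about $x$.*
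3. *If $x$ is a unit vector, $g$ negates $x^{[2]}$, and $P=0$, then $g$ interchanges $S_1$ and $S_2$.*

*Proof.* (1) Put $v=x^{[2]}$. On $v^\perp/kv$, the maps $J_x$ and $J'_x$ induce non-zero nilpotent elements of $\mathfrak{so}_3$. These are orthogonal, since $\langle x,Px\rangle=0$, and are therefore proportional. So $J_x$ and $J'_x$ define the same flag.

(2) Write $\mathfrak{so}(S_1\perp S_2)=\mathfrak s_+\oplus\mathfrak s_-$, where $\mathfrak s_\pm\cong\mathfrak{sl}_2$ contains $h_\pm=\frac12(\Omega_2\pm\Omega_1)$. Then $J_x=3h_++h_-$. The second components in (2) span the orthogonal complement of $h_-$ in $\mathfrak s_-$. Thus $Px\in kx$ says that the $\mathfrak s_-$-component of $J'_x$ lies in $kh_-$.

If $g$ fixes $x^{[2]}$, it preserves both ideals, so it sends $h_-$ to $\pm h_-$. The element $\rho(r)$ lies in the corresponding torus of the second $\mathrm{SL}_2$ factor, which proves (2).

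(3) Now $g$ interchanges the two ideals. Applying the observation above to $g$ and $g^{-1}$, we see that $g$ sends $h_+$ to $\pm h_-$ and $h_-$ to $\pm h_+$. The two signs differ because $\langle J_x,J'_x\rangle=0$. So $g$ interchanges $k\Omega_1$ and $k\Omega_2$. ∎

**Proposition 3.3.** *If $P$ is a non-zero scalar, then $g$ is degenerate.*

*Proof.* Assume $g\neq1$ and let $\Pi=\mathrm{im}(g-1)$. Differentiate (4) at $g$ in the direction $\xi g$, where $\xi\in\Lambda$. Since $P$ is a non-zero scalar, we find that $g$ fixes $(\dot P+\dot P^T)_0$, where
$$\dot P_{ij}=\langle\xi,[J'_j,J_i]\rangle .$$
This vector is therefore orthogonal to $\Pi$, for every $\xi$.

Suppose that $\Pi$ contains $xx^T$ for some isotropic $x\ne0$. Then $[J'_x,J_x]=0$. Two commuting regular nilpotent matrices define the same flag, so $g$ preserves $\mathcal F_x$.

Assume from now on that $\Pi$ contains no such vector. These vectors form a curve in $\mathbb P(S)$, so $\dim\Pi\le3$. Since $\det g=1$, the dimension of $\Pi$ is even. Thus $\Pi=\langle s,t\rangle$ is a plane. Put $\omega=s\wedge t$ and $n=J^*\omega$. We claim that $n=0$.

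*Case $g^2\ne1$.* Here $g-g^{-1}$ is a non-zero multiple of $\omega$. Since $\det(g|_\Pi)=1$, we have $\Lambda^2(g-1)=\Lambda^2(g^{-1}-1)$. Hence $\mathrm{Ad}\,g-\mathrm{Ad}\,g^{-1}=\mathrm{ad}(g-g^{-1})$. Now $P=P^T$ gives $\langle\omega,[J_j,J_i]\rangle=0$ for all $i,j$, so $n=0$.

*Case $g^2=1$.* Take $s,t$ orthonormal, and write $J_x=J_x^++J_x^-$ in eigenvectors for $\mathrm{Ad}\,g$. The identity $|J_xs|^2=4|x|^2|s|^2-6|sx|^2$ is checked on the three summands of $S$. It gives
$$\langle x,Px\rangle=5|x|^2-2|J_x^-|^2=-11|x|^2+12\langle x,(s^2+t^2)x\rangle+4\langle n,x\rangle^2 .$$
As $P$ is scalar, $n^{[2]}+3(s^2+t^2)_0=0$.

On the other hand, (4) gives $\sum J_i\circ J'_i=0$. Since $J_i^+=\frac12(J_i+J_i')$, it follows that $\sum J_i^+\circ J_i^+=0$. Now $J_i^+\in n_i\omega+\Lambda^2\Pi^\perp$ and $\omega\circ J_i^-=0$, so this says that $\bar\omega\circ\omega=0$. Equation (3) becomes $n^{[2]}+2(s^2+t^2)_0=0$. Hence $n^{[2]}=0$, and $n=0$.

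The equation $n=0$ means that the matrices $s$ and $t$ commute. A commutative subalgebra of $M_3(k)$ has dimension at most $3$, so $k1+\Pi$ is an algebra. A non-zero element of square zero in it would be $xx^T$ with $x$ isotropic, and would lie in $\Pi$. So the algebra is semisimple, and $\Pi$ consists of the traceless diagonal matrices in some orthonormal basis. The cyclic permutation of that basis acts on $\Pi$ with determinant $1$, so it commutes with $g\in\mathrm{SO}(\Pi)\times1$. ∎

**Proposition 3.4.** *Suppose that $P=\kappa R-1$ with $\kappa\ne0$ and $R\in\mathrm{SO}(E)$. If $g$ is not degenerate, then $\kappa^2=1$, and either $P=0$ or $P=-2xx^T$ for a unit vector $x$.*

*Proof.* If $R=1$, apply Proposition 3.3. Otherwise let $x$ span the fixed line of $R$. Whether $R$ is semisimple or unipotent, $(R+R^T)_0$ is a non-zero multiple of $x^{[2]}$. Since
$$PP^T=P^TP=\kappa^2+1-\kappa(R+R^T),$$
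equation (4) shows that $g$ fixes $x^{[2]}$.

By Lemma 3.2, we may take $x$ to be a unit vector, and $g$ inverts $\rho(r)$. This gives $Pr=r^{-1}P$. But $P$ commutes with $r$, so $P$ vanishes on $x^\perp$. Thus $\kappa R=1$ on $x^\perp$. As $R\ne1$, we get $\kappa=-1$ and $P=-2xx^T$. ∎

## 4. The groups $\mathrm{PSL}_2(7)$ and $\mathrm{Alt}(6)$

Let $H\le\mathbf G$ be one of these groups. By Lemma 2.1 we may assume that $L^H=0$.

**Lemma 4.1.** *The elements of $H$ of orders $3$ and $4$ have $d_3=43$ and $d_4=33$.*

*Proof.* For $\mathrm{Alt}(6)$, write $d_3,d_3'$ for the two classes of order $3$. If $p\nmid|H|$, summing the character of $L$ over cyclic subgroups gives, for the two groups respectively,
$$\dim L^H=\frac{d_3+d_4}2+\frac{d_7-133}3,\qquad \dim L^H=\frac{d_4+d_5}2+\frac{d_3+d_3'}6-\frac{133}3 .$$
Both expressions vanish at the lower bounds of Lemma 2.2, so those bounds are attained.

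Suppose that $p$ divides $|H|$. Let $m_i$ be the multiplicity in $L$ of the simple module of dimension $i$.

For $\mathrm{PSL}_2(7)$, (L) shows that all trivial factors lie in summands $\mathcal P(5)$, which has factors $5,5,3,1$. The characters of $\mathcal P(1)$ and $\mathcal P(5)$ are $1+6$ and $6+8$. Taking inner products with the Brauer character of $L$ gives
$$0\le m_5-2m_1=\tfrac12(266-d_2-2d_4-3d_3).$$

For $\mathrm{Alt}(6)$, all trivial factors lie in summands $\mathcal P(8)$, which has factors $8,8,8,1$. The characters of $\mathcal P(1)$ and $\mathcal P(8)$ are $1+9$ and $8+8'+9$, so
$$0\le m_8-3m_1=\tfrac16(931-15d_4-5d_3-5d_3').$$
In both cases Lemma 2.2 gives the result. ∎

Let $D=\langle a,b\rangle$ be a Sylow $2$-subgroup of $H$, with $a,b$ involutions. Put $f=ab$, $z=f^2$, $V_A=\langle a,z\rangle$ and $V_B=\langle b,z\rangle$. The groups $A=N_H(V_A)$ and $B=N_H(V_B)$ are isomorphic to $\mathrm{Sym}(4)$ and generate $H$.

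Elements of order $3$ have trace $-2$ on $L$. There are two cases. The table gives the traces of $z$ and $f$, followed by the dimensions of centralizers, obtained by averaging traces. The dimensions for $B$ are the same as for $A$.

| Case | $\mathrm{tr}\,z$ | $\mathrm{tr}\,f$ | $C_{\mathbf G}(V_A)$ | $C_{\mathbf G}(D)$ | $C_{\mathbf G}(A')$ | $C_{\mathbf G}(A)$ |
|---|---|---|---|---|---|---|
| I | $5$ | $-3$ | $37$ | $19$ | $11$ | $6$ |
| II | $-7$ | $3$ | $28$ | $13$ | $8$ | $3$ |

**Lemma 4.2.** *There is $g\in\mathrm{SO}(S)$ such that the following hold.*

*In Case I, $L^D=\Lambda\perp E\perp E\perp E$. The invariant form is the standard one, multiplied by $\frac12$ on the last summand, and*
$$L^A=\{(J_x,x,2y,2y):x,y\in E\},\qquad L^B=\{(J'_u,2v,u,2v):u,v\in E\}.$$

*In Case II, $L^D=\Lambda\perp E$ with the standard form, and*
$$L^A=\{(J_x,x):x\in E\},\qquad L^B=\{(J'_u,u):u\in E\}.$$

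*In both cases $C_{\mathbf G}(A)^\circ$ and $C_{\mathbf G}(B)^\circ$ are the corresponding diagonally embedded subgroups of $C_{\mathbf G}(D)^\circ$.*

*Proof.* We describe connected groups up to central isogeny.

*Case II.* Here $C_{\mathbf G}(z)^\circ=\mathrm{SL}(N)/\mu_4$ with $\dim N=8$. By the table, $a$ and $b$ act on it as graph automorphisms, with fixed groups $\mathrm{SO}(q_a)$ and $\mathrm{SO}(q_b)$ for quadratic forms $q_a,q_b$. Their product is inner with a $33$-dimensional centralizer, so its eigenspaces $S,E\subset N$ have dimensions $5,3$. After scaling,
$$q_a=q_S\perp q_E,\qquad q_b=q_S\perp(-q_E),\tag{5}$$
and $C_{\mathbf G}(D)^\circ=\mathrm{SO}(S)\times\mathrm{SO}(E)$.

The group $C_{\mathbf G}(A')^\circ$ has dimension $8$, so it is $\mathrm{PGL}_3$ acting on $N$ as its adjoint module. Its $3$-dimensional $b$-fixed subgroup is $\mathrm{SO}_3$, which has irreducible summands of dimensions $5$ and $3$ on $N$. Hence $C_{\mathbf G}(A)^\circ$ is the graph of a representation $\mathrm{SO}(E)\to\mathrm{SO}(S)$, which we identify with $\rho$. The same holds for $B$, with an equivalent representation. As $\mathrm O(S)=\mathrm{SO}(S)\times\{\pm1\}$, that representation is $g\rho g^{-1}$ for some $g\in\mathrm{SO}(S)$.

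*Case I.* Here $C_{\mathbf G}(z)=\mathbf X_1\mathbf X_6$ is connected of type $A_1D_6$, and $z\in\mathbf X_1$. Inner involutions of $D_6$ have fixed groups of dimension $30$, $34$, $36$ or $46$. So the fixed dimensions on $(\mathbf X_1,\mathbf X_6)$ are $(3,30)$ for $f$, and $(3,34)$ or $(1,36)$ for $a$.

In the second case, $f$ would have an $18$-dimensional fixed space on $\mathfrak{gl}_6$, necessarily $\mathfrak{gl}_3\oplus\mathfrak{gl}_3$. Then the non-abelian group $D$ would centralize a maximal torus of $\mathbf G$, which is impossible.

So $a$ and $b$ centralize $\mathbf X_1$ and are represented in $\mathrm{SO}_{12}$ by involutions of trace $4$. These commute up to sign, hence commute, and their product has trace $0$. Their joint eigenspaces $S,E_1,E_2,k$ thus have dimensions $5,3,3,1$. We obtain
$$C_{\mathbf G}(D)^\circ=\mathrm{SO}(S)\,\mathrm{SO}(E_1)\,\mathrm{SO}(E_2)\,\mathbf X_1,\qquad C_{\mathbf G}(V_A)^\circ=\mathrm{SO}(S\perp E_1)\,\mathrm{SO}(E_2\perp k)\,\mathbf X_1 .$$

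The second group has type $D_4A_1^3$. An element of order $3$ in $A$ moves $z$, so it permutes the three $A_1$ factors. By the table, its fixed group on $D_4$ has dimension $8$, and $b$ then fixes a $3$-dimensional subgroup of each factor of $C_{\mathbf G}(A')^\circ$. Therefore $C_{\mathbf G}(A)^\circ$ is the product of a graph in $\mathrm{SO}(S)\,\mathrm{SO}(E_1)$, as in Case II, and a diagonal subgroup of $\mathrm{SO}(E_2)\,\mathbf X_1$. The diagonal involves no Frobenius twist, as it is defined by algebraic automorphisms.

The same holds for $B$, with $E_1$ and $E_2$ interchanged. Use the two diagonals to identify the three rank one factors. The factor $\frac12$ appears because $\mathrm{SO}(E_i)$ has Dynkin index $2$, while $\mathbf X_1$ has index $1$. ∎

**Lemma 4.3.** *If $g$ is degenerate, then $H$ is strongly imprimitive.*

*Proof.* Map $\mathrm{SL}_2$ diagonally into all the factors of $C_{\mathbf G}(D)^\circ$, using $\rho$ on the first. This gives a homomorphism $\varphi$ into $C_{\mathbf G}(A)^\circ$. If $\gamma$ lifts $g$ to the first factor, then $\gamma\varphi\gamma^{-1}$ maps into $C_{\mathbf G}(B)^\circ$.

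Suppose that $g$ preserves some $\mathcal F_x$. Then $\gamma$ lies in the parabolic subgroup of $\mathbf G$ defined by $\varphi\lambda$, for a non-trivial cocharacter $\lambda$ of $\mathrm{SL}_2$. The cocharacter $\gamma(\varphi\lambda)\gamma^{-1}$ defines the same parabolic subgroup, which therefore contains both $A$ and $B$. Lemma 2.1 applies.

Otherwise $C_0=C_{\mathbf G}(A)^\circ\cap C_{\mathbf G}(B)^\circ$ contains an element of order $3$. Since $C_0$ centralizes $H$, it does not depend on the choice of $D$. So $C_{\mathbf G}(C_0)$ is a proper, $N_{\mathrm{Aut}^+(\mathbf G)}(H)$-stable overgroup of $H$.

It has positive dimension. In Case II it contains the central torus of $C_{\mathbf G}(f)^\circ$. In Case I each element of $C_0$ induces the same rotation on $E_1$ and $E_2$, so it commutes with the subgroup $1\otimes\mathrm{SO}_2$ acting on $E_1\perp E_2=E\otimes k^2$. ∎

**Lemma 4.4.** *In Case I, $P=\pm2$. In Case II, $P=\kappa R-1$ with $R\in\mathrm{SO}(E)$, where $\kappa^2=8$ for $\mathrm{PSL}_2(7)$ and $\kappa^2=16$ for $\mathrm{Alt}(6)$.*

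*Proof.* Let $\pi_A,\pi_B$ be the averaging operators. They are the orthogonal projections onto $L^A$ and $L^B$. In the coordinates of Lemma 4.2, $\pi_A|_{L^B}=K/6$ and $\pi_B|_{L^A}=K^T/6$, where
$$K=\begin{pmatrix}P&2\\2&2\end{pmatrix}\ \text{ in Case I},\qquad K=P+1\ \text{ in Case II}.$$

Let $v\in L^A$. Its translates, indexed by $H/A$, sum to zero because $L^H=0$. For $\mathrm{PSL}_2(7)$, the cosets of $A$ and $B$ are the points and lines of the Fano plane. So $9\pi_A\pi_Bv=2v$, that is, $KK^T=8$.

For $\mathrm{Alt}(6)$, take $A$ and $B$ to be the stabilizers of $\{1,2\}$ and of $12|34|56$. Write $v_{ij}$ for the translates of $v$, and put $w_i=\sum_jv_{ij}$. Then
$$9\pi_A\pi_Bv=4v-w_1-w_2,\qquad 3\pi_B(w_1+w_2)=\textstyle\sum_iw_i=0 .$$
Hence $KK^TK=16K$.

In Case I, the lower right block of $KK^TK=\kappa^2K$ reads $4(P^T+6)=2\kappa^2$. So $P=\pm2$.

In Case II for $\mathrm{Alt}(6)$, the $w_i$ span a quotient of the deleted permutation module, which is simple and projective. Its multiplicity in $L$ is $(665-315-160+80-270)/360=0$. So all $w_i$ vanish. For both groups we now have $KK^T=\kappa^2$, and we choose the sign of $\kappa$ so that $\det(K/\kappa)=1$. ∎

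Propositions 3.3 and 3.4 now prove Theorem A for $H$, unless we are in Case II with $\kappa^2=1$. This leaves
$$(H,p)=(\mathrm{Alt}(6),5)\text{ or }(\mathrm{PSL}_2(7),7),\qquad P=0\text{ or }P=-2xx^T\text{ with }|x|^2=1.\tag{6}$$

## 5. The configurations (6)

Assume (6). In Case II involutions lift to elements of order $4$ in the simply connected group. So the preimage $\tilde H$ is $\mathrm{SL}_2(9)$ or $\mathrm{SL}_2(7)$, and $\tilde A,\tilde B$ are binary octahedral.

We have $M=\Lambda^2N\oplus\Lambda^2N^*$. A lift $\tilde f$ of $f$ acts as a primitive eighth root of unity $\zeta$ on $M_+=\Lambda^2S\oplus\Lambda^2E=\Lambda\oplus E$, and as $-\zeta$ on $M_-=S\otimes E$. These are full eigenspaces. Let $\epsilon_\pm\in k\langle\tilde f\rangle$ be the corresponding idempotents.

As a module for the group $\mathrm{SO}(q_a)$, which $\tilde A$ normalizes, $M$ is the sum of two copies of $L^{V_A}=\mathfrak{so}(q_a)$. Hence $M\cong W\otimes L^{V_A}$ as an $\tilde A$-module, where $W$ is $2$-dimensional and $\tilde f$ has eigenvalues $\zeta^{\pm1}$ on $W$. The other faithful simple $\tilde A$-modules are $W'=W\otimes\mathrm{sgn}$ and a $4$-dimensional module $W_4$. The table in §4 gives
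$$M|_{\tilde A}=W^{3}\oplus (W')^{5}\oplus W_4^{10}.\tag{7}$$
The same holds for $\tilde B$. In particular all elements of order $3$ have trace $2$ on $M$.

Let $e_A\in k\tilde A$ be the product of $\epsilon_+$ and the central idempotent of $W$, and define $e_B$ similarly. Under $\Lambda^2N\cong\mathfrak{so}(q_a)$, the operator $e_A$ becomes $\pi_A$, and likewise for $B$. By (5), the two identifications differ by a sign on $\Lambda^2E$. So on $M_+$ these idempotents are the orthogonal projections onto
$$e_AM=\{(J_y,y):y\in E\},\qquad e_BM=\{(J'_y,-y):y\in E\}.$$
Therefore $e_Ae_Be_A$ acts on $e_AM$ as $(P-1)(P-1)^T/36$. Since $36=1$ in $k$, its eigenvalues are
$$1,1,1\ \text{ if }P=0,\qquad 1,1,9\ \text{ if }P=-2xx^T.\tag{8}$$

### 5.1. Characteristic 5

The faithful simple $\mathrm{SL}_2(9)$-modules have dimensions $4,4,10,10$. Their Brauer character values on the two classes of order $3$ are $(-2,1)$, $(1,-2)$, $(1,1)$, $(1,1)$ [JLPW]. The two $4$-dimensional modules therefore occur equally often in $M$, and they do occur because $10\nmid56$.

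The groups $A$ and $B$ meet different classes of order $3$. So one of these composition factors, $F$, restricts to $\tilde B$ as $W_4$ and to $\tilde A$ as $W\oplus W'$. Then $e_AF\ne0$ and $e_BF=0$, so $e_Ae_Be_A$ is singular on $e_AM$. This contradicts (8).

### 5.2. Characteristic 7

The faithful simple $\mathrm{SL}_2(7)$-modules $\mathbf2,\mathbf4,\mathbf6$ restrict to $\tilde A$ as $W_0$, $W_4$ and $W_0'\oplus W_4$, where $\{W_0,W_0'\}=\{W,W'\}$. So exactly one of them, $F$, has $e_AF\neq0$, and $\dim e_AF=1$. Hence $e_Ae_Be_A$ has a single eigenvalue on $e_AM$. By (8), $P=0$ and that eigenvalue is $1$. We shall show that $g$ is degenerate.

**Step 1: $M$ has a submodule $M_0$ with socle $\mathbf4$ and quotient $\mathbf2$.**

Suppose that $F=\mathbf6$. Then $e_A,e_B$ are rank one idempotents on the plane $\epsilon_+F$, with $\mathrm{tr}(e_Ae_B)=1$. So they have the same image or the same kernel. This gives a $2$-dimensional subspace of $F$ or $F^*$ stable under both $\tilde A$ and $\tilde B$, which is impossible.

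Thus $F=\mathbf 2$, and by (7) the composition factors of $M$ are $\mathbf2^3,\mathbf4^5,\mathbf6^5$. Since $P=0$, we have $e_AM\cap e_BM=0$. So $\mathbf2$ is not a submodule of $M$, nor a quotient by self-duality. By (L), the three factors $\mathbf2$ lie in summands $\mathcal P(\mathbf4)$ and $\mathcal P(\mathbf6)$. These have hearts $\mathbf2\oplus\mathbf4$ and $\mathbf2$ respectively. Three copies of $\mathcal P(\mathbf6)$ would need six factors $\mathbf6$. So $\mathcal P(\mathbf4)$ is a summand, and $M_0$ exists.

Let $m=(J_x,x)$ span $e_AM_0$. Since $-1/6=1$, we have $m':=e_Bm=(J'_x,-x)$. The difference $m-m'$ lies in the socle of $M_0$.

**Step 2: there are $\alpha,\alpha'\in\{\pm\frac14\}$ and $\lambda=\pm1$ such that**
$$(J'_x+\alpha J_x)\circ J_y=\lambda\,(J_x+\alpha'J'_x)\circ J'_y\qquad\text{for all }y\in E.\tag{9}$$

Fix a lift $\tilde a$ of $a$. Both $M$ and $\mathbf4$ carry a non-degenerate invariant alternating form $\beta$, and hence a symmetric form $\beta(u,\tilde av)$. The adjoint of $h\in\tilde H$ for this form is $h^\dagger=\tilde a^{-1}h^{-1}\tilde a$. The map $\dagger$ preserves $k\tilde A$ and $k\tilde B$ and fixes $\epsilon_\pm$. On $\Lambda^2N$ the symmetric form is $\mathrm{SO}(q_a)$-invariant, so we may take it to be the standard form.

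Among the simple $\tilde A$-modules, only $W_4$ has both $\zeta$ and $-\zeta$ as eigenvalues of $\tilde f$. So $\epsilon_-k\tilde A\epsilon_+$ is spanned by one element $X$, which we scale so that $X^\dagger X=\epsilon_+-e_A$. Choose $Y\in\epsilon_-k\tilde B\epsilon_+$ in the same way. On $\mathbf4$, both $X$ and $Y$ are isometries between the same two lines, so $X=\pm Y$ there. Apply this to $m-m'$ and use $Xm=0=Ym'$. We obtain
$$X(J_x+J'_x,0)=\pm Y(J_x+J'_x,0).\tag{10}$$

Define $\Theta:\Lambda\to S\otimes E$ by $\Theta\omega=\sum_i(\omega\circ J_i)\otimes e_i$. By equivariance, $\Theta^*\Theta$ is a combination of $1$ and $JJ^*$. We have $|\Theta\Omega_1|^2=\frac16$ and $|\Theta J_3|^2=\frac53$, so $24\,\Theta^*\Theta=3+JJ^*$.

Thus $\Theta$ multiplies the form by $\frac18$ on $J(E)^\perp$ and by $\frac13$ on $J(E)$. The corresponding multipliers for $X(\cdot,0)$ are $1$ and $\frac16$. Each of these two simple $\mathrm{SO}(E)$-modules occurs once in $S\otimes E$. Hence $X=c\,\Theta$ on $J(E)^\perp$ and $X=c\alpha\,\Theta$ on $J(E)$, where $c^2=8$ and $\alpha^2=\frac1{16}$.

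The same holds for $Y$, with $J'$ in place of $J$. Since $P=0$, the spaces $J(E)$ and $J'(E)$ are orthogonal. So (10) becomes (9).

**Step 3: $g$ is degenerate.**

Put $y=x$ in (9):
$$\alpha\,J_x\circ J_x+(1-\lambda)\,J_x\circ J'_x-\lambda\alpha'\,J'_x\circ J'_x=0 .$$
This binary quadratic form has discriminant $\pm\frac14$, $\frac{15}4$ or $\frac{17}4$, which is non-zero. So $kJ_x+kJ'_x$ has a basis $\omega_1,\omega_2$ with $\omega_1\circ\omega_2=0$.

Every $\omega\in\Lambda$ kills the vector $\omega\circ\omega$. Polarizing this identity shows that $\omega_1$ and $\omega_2$ kill both $\omega_1\circ\omega_1$ and $\omega_2\circ\omega_2$. Hence $J_x$ kills $J'_x\circ J'_x=g(x^{[2]})$, so $g$ stabilizes $kx^{[2]}$.

Suppose that $g$ is not degenerate. By Lemma 3.2, we may take $x$ to be a unit vector, and $g$ either inverts $\rho(r)$ or interchanges $S_1$ and $S_2$. In both cases the two sides of (9) vanish for $y\perp x$:

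* In the first case, applying $\rho(r)$ replaces $y$ by $ry$ on the left and by $r^{-1}y$ on the right, and $r-r^{-1}$ is invertible on $x^\perp$.
* In the second case, the left side lies in $S_1$ and the right side lies in $S_2$.

Thus $Z=J'_x+\alpha J_x\in\Lambda^2(S_1\perp S_2)$ satisfies $Z\wedge J_y=0$ for $y\perp x$. By (2), $Z\wedge S_1=0$, so $Z\in k\Omega_1$. Then $(J'_x)^2$ acts on $S_2$ as $-4\alpha^2=-2$. But its eigenvalues are $0,-1,-4$, a contradiction.

By Lemma 4.3, this completes the proof of Theorem A for $\mathrm{PSL}_2(7)$ and $\mathrm{Alt}(6)$. ∎

## 6. The group $\mathrm{PSL}_2(8)$ in characteristic 2

Let $p=2$. We work in the simply connected group, with Lie algebra $\mathfrak g$. Suppose that $H=\mathrm{SL}_2(8)$ is not strongly imprimitive, so that no condition of Lemma 2.1 holds.

### 6.1. Singular vectors

A vector of $M$ is *singular* if it is zero or conjugate to a weight vector of a maximal torus. We use the following standard facts; see [Co], and [Ra] for the quadratic equations.

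* The singular vectors are the zeros of the equivariant quadratic map $\mu:M\to\mathfrak g^*$ obtained by reducing $v\mapsto(\xi\mapsto\frac12\beta(\xi v,v))$ modulo $2$. Write $\mu(\cdot,\cdot)$ for its polarization.
* By the Bruhat decomposition, two non-zero singular vectors are simultaneously conjugate to weight vectors $v_\lambda,v_{\lambda'}$. If $(\lambda,\lambda')>0$, then $\mu(v_\lambda,v_{\lambda'})=0$. If $(\lambda,\lambda')=-\frac12$, it is a root vector. Otherwise $\lambda'=-\lambda$ and $\beta(v_\lambda,v_{\lambda'})\ne0$.
* The stabilizer of $x=v_\lambda$ preserves the Lagrangian subspace $T_x=\langle v_{\lambda'}:(\lambda,\lambda')>0\rangle$.
* The $4$-spaces consisting of singular vectors form one orbit. Their stabilizers are the parabolic subgroups of type $A_3A_2A_1$.

Every involution is conjugate to a product of at most four root elements for mutually orthogonal roots [AS], and so lies in a subgroup $A_1^7$. For this subgroup, $M$ is the orthogonal sum of seven modules $2\otimes2\otimes2$, indexed by the lines of a Fano plane on the seven factors.

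For an involution $t$, the function $v\mapsto\beta(v,tv)$ is additive; this is the invariant used for symplectic groups in [AS]. So there is a unique *characteristic vector* $v_t$ with
$$\beta(v,tv)=\beta(v,v_t)^2\qquad(v\in M).$$

**Lemma 6.1.** *Let $U$ be an elementary abelian $2$-subgroup. Then $\Sigma=\langle v_t:1\ne t\in U\rangle$ is fixed pointwise by $U$ and consists of singular vectors.*

*Proof.* The centralizer of $t$ fixes $v_t$, which gives the first claim.

The characteristic vector of a tensor product is the tensor product of the characteristic vectors. So for $t\in A_1^7$ as above, $v_t$ is a sum of weight vectors, one for each Fano line contained in the support of $t$. Four points contain at most one line, so $v_t$ is singular.

If $s$ commutes with $t$ and $x=v_t\ne0$, then $s$ preserves $T_x$. Thus $\beta(v,sv)=0$ on $T_x$, so $v_s\in T_x^\perp=T_x$. Hence $\mu(v_s,v_t)=0$. ∎

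### 6.2. The module $M$

Let $\mathbf2_1,\mathbf2_2,\mathbf2_4$ be the natural $H$-module and its Frobenius twists. Put $\mathbf8=\mathbf2_1\otimes\mathbf2_2\otimes\mathbf2_4$ and $\mathcal P_j=\mathbf8\otimes\mathbf2_j$. The module $\mathcal P_j$ is the projective cover of $\mathbf2_{2j}\otimes\mathbf2_{4j}$, with indices modulo $7$. The factors of its heart have dimension at most $2$ [Al].

Craven [C2] determined the structure of $M$ in the open case. We include a derivation by hand.

**Lemma 6.2.** $M\cong\mathbf8\oplus\mathcal P_1\oplus\mathcal P_2\oplus\mathcal P_4$.

*Proof.* The module $M$ has no simple submodule or quotient of dimension at most $2$. Its non-projective part therefore embeds in a sum of modules $\mathrm{rad}\,\mathcal P_j$, and so equals its own socle. Hence $M$ is a sum of $a$ modules $\mathcal P_j$, $b$ simple modules of dimension $4$, and $c$ copies of $\mathbf8$.

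For an involution $t$ we have $\dim[L,t]\le64$. Indeed, $t-1$ has rank at most $8$ on the $21$-dimensional subalgebra of type $A_1^7$, and at most $56$ on its complement. The group $H$ has generating triples of types $(2,3,7)$ and $(2,3,9)$ [Ma]. As $L^H=0$ and $L$ is self-dual, Scott's inequality [Sc] gives
$$64+(133-d_3)+(133-d_n)\ge264\qquad(n=7,9).$$
So $d_3=43$ and $d_9\le23$.

Let $y\in H$ have order $9$. Then $y=(y_1,y_2)\in\mathrm{SL}_3\circ\mathrm{SL}_6=C_{\mathbf G}(y^3)$, and
$$M=(3\otimes6)\oplus(3\otimes6)^*\oplus\Lambda^3(6)$$
is the eigenspace decomposition for $y^3$. Its Brauer character value is $2=a+b-c$. With $\dim M=56$, this gives $b=6-2a$ and $c=4-a$. So the cube roots of unity occur as eigenvalues of $y$ with multiplicities $(2a,10-a,10-a)$.

Both $y_i^3$ are scalar. The bound on $d_9$ leaves these unordered eigenvalue multiplicities for $y_2$:

| on $6$ | $2,2,2$ | $3,2,1$ | $4,1,1$ | $3,3,0$ | $4,2,0$ |
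|---|---|---|---|---|---|
| on $\Lambda^3(6)$ | $8,6,6$ | $7,7,6$ | $8,6,6$ | $9,9,2$ | $12,4,4$ |

Hence $a=1$ with type $3,3,0$, or $a=3$ with type $3,2,1$.

Suppose that $a=1$. The three eigenvalue multiplicities of $y$ on $3\otimes6$ are divisible by $3$. They are at least $4$, because of the summand $\mathbf8^3\oplus\mathcal P_j$, so all equal $6$. Then $y_1$ has three distinct eigenvalues. Taking determinants gives $y_1^3=y_2^3=1$, a contradiction.

So $a=3$. If $\mathcal P_j$ occurs $a_j$ times, the multiplicities on $3\otimes6$ are the numbers $7-a_j$. Type $3,2,1$ allows only $(6,6,6)$, $(7,7,4)$, $(8,5,5)$ and $(9,6,3)$. It remains to exclude $M=\mathbf8\oplus\mathcal P_j^3$.

Let $p_i$ be the $i$th power sum of the weights of $M$. The Weyl group has no basic invariant of degree $4$, and $p_2=p_4=24$ at a coroot, so $p_2^2=24p_4$. For $\mathbf8\oplus\mathcal P_j^3$, a suitable element of order $7$ gives $p_2\equiv p_4\equiv6\pmod7$. This violates the identity. ∎

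Let $U\langle h\rangle$ be a Borel subgroup of $H$, with $h$ of order $7$. From now on, *weights* are exponents modulo $7$ of eigenvalues of $h$, normalized so that $\mathbf2_j^U$ has weight $j$. As $M$ is free over $U$, we have $\dim M^U=7$. It has a basis of vectors with distinct weights:

* $x_0\in\mathbf8^U$, of weight $0$;
* $x_j\in\mathbf8^U\otimes\mathbf2_j^U$, of weight $j$, for $j=1,2,4$;
* $z_j\in\mathrm{soc}\,\mathcal P_j$, of weight $-j$, for $j=1,2,4$.

**Lemma 6.3.** *No $z_j$ is singular.*

*Proof.* Suppose that $z_j$ is singular, and let $W=\mathrm{soc}\,\mathcal P_j$. This subspace is totally isotropic, as it lies in $\mathrm{rad}\,M=(\mathrm{soc}\,M)^\perp$. The nine $H$-translates of $kz_j$ lie on an $H$-stable twisted cubic
$$z(u)=w_0+uw_1+u^2w_2+u^3w_3$$
spanning $W$. The polynomial $\mu(z(u))$ has degree at most $6$ and vanishes on $\mathbb F_8$, so it is zero.

Hence $\mu(z(u),z(v))=\mu(z(u)+z(v))$ is divisible by $(u+v)^2$. It is symmetric and has degree at most $3$ in each variable, so
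$$\mu(z(u),z(v))=(u+v)^2\big(r_0+(u+v)r_1+uv\,r_2\big).$$
For $u\ne v$ the last factor is zero or conjugate to a root vector. This is a closed condition, so it also holds for $r_0+u^2r_2$, and hence for every element of $R=\langle r_0,r_2\rangle$. The space $R$ is $H$-stable, since it is spanned by the values of $\mu$ on the tangent lines to the cubic.

If $\dim R=1$, then $H$ lies in a parabolic subgroup. If $\dim R=2$, the Bruhat decomposition shows that $R$ is conjugate to the span of two root vectors $e_\gamma,e_{\gamma'}$. Here $\gamma+\gamma'\ne0$, since $e_\gamma+e_{-\gamma}$ is not nilpotent. So $e_\gamma\wedge e_{\gamma'}$ is unstable, and by Kempf's theorem [Ke] the stabilizer of its line lies in a proper parabolic subgroup.

Therefore $R=0$. Then $\mu(W)$ spans $kr_1$, and the same argument gives $r_1=0$. Now $W$ is a singular $4$-space, so again $H$ lies in a parabolic subgroup, a contradiction. ∎

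**Lemma 6.4.** *The space $\Sigma$ of Lemma 6.1 is $\langle x_0,x_1,x_2,x_4\rangle$.*

*Proof.* The space $\Sigma\le M^U$ is $h$-stable and contains no $z_j$. So it suffices to show that $v_t$ has a non-zero coefficient at each $x_i$.

The summands in Lemma 6.2 are self-dual, indecomposable and pairwise non-isomorphic, so we may choose them mutually orthogonal. On $\mathbf8$, the characteristic vector is a non-zero multiple of $x_0$.

Since $\dim\mathrm{End}_H(\mathcal P_j)=2$, the form $\beta$ on $\mathcal P_j$ is a non-zero multiple of the tensor product form, plus a form inflated from the head. For the tensor product form, the characteristic vector is a non-zero multiple of $x_j$, and $x_j\notin\mathrm{soc}\,\mathcal P_j$. So $\beta(v,tv)$ does not vanish identically on $\mathrm{rad}\,\mathcal P_j$. The $\mathcal P_j$-component of $v_t$ therefore lies outside the socle, and so involves $x_j$. ∎

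### 6.3. The contradiction

The group $U\langle h\rangle$ lies in the parabolic subgroup stabilizing $\Sigma$. Let $Q$ be its unipotent radical. As $\det(h|_\Sigma)=1$, the element $h$ lies in the derived group $\mathrm{SL}(\Sigma)\times\mathrm{SL}(V_3)\times\mathrm{SL}(V_2)$ of a Levi subgroup, where $\dim V_i=i$. The graded pieces of $M$ are
$$\Sigma,\qquad V_3\otimes V_2,\qquad \Sigma^*\otimes V_3^*,\qquad\Lambda^2\Sigma\otimes V_2,$$
followed by the duals of the first three. The subspace $\Sigma^+=\Sigma\oplus(V_3\otimes V_2)$ is stable under the parabolic subgroup, and the pure tensors of $V_3\otimes V_2$ are singular.

The first level of $Q$ is $\mathrm{Hom}(V_3\otimes V_2,\Sigma)$. The commutator map to the second level $\Lambda^2\Sigma\otimes\Lambda^2V_3^*\otimes\Lambda^2V_2^*$ is the wedge product in all three factors.

**Step 1: the weights of $h$.** Let the weights be $a_1,a_2,a_3$ on $V_3$, with sum zero, and $\pm b$ on $V_2$. By Lemma 6.2, every residue occurs eight times on $M$. Computing $p_2$ from the graded pieces gives $\sum a_i^2+2b^2\equiv0\pmod 7$. Up to doubling all weights, which preserves $\{1,2,4\}$, the solutions are:

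| $V_3$ | $0,0,0$ | $1,2,4$ | $3,5,6$ | $1,1,5$ | $6,6,2$ |
|---|---|---|---|---|---|
| $V_2$ | $0,0$ | $0,0$ | $0,0$ | $2,5$ | $2,5$ |
| multiplicity of $0$ on $M$ | $20$ | $2$ | $8$ | $8$ | $10$ |

Only the third and fourth can occur. Call them types (a) and (b).

**Step 2: $U\le Q$.** Write $kU=k[\theta_1,\theta_2,\theta_4]/(\theta_1^2,\theta_2^2,\theta_4^2)$, where $\theta_i$ raises weights by $i$. Each $\theta_i$ kills $\Sigma$. We must show that $U$ is trivial on $V_3$ and $V_2$.

In type (a), $U$ is trivial on $V_2$. Let $y_3,y_5,y_6$ be a weight basis of $V_3$, and put $F_j=y_j\otimes V_2$. The only possible non-zero actions on $V_3$ are $y_3\mapsto y_5$, $y_6\mapsto y_3$ and $y_5\mapsto y_6$. Doubling permutes these, so suppose that $\theta_2y_3\ne0$. Then $F_5=\theta_2F_3$. By weights, $\theta_1F_3$ and $\theta_4F_3$ lie in $\Sigma$. Hence every $\theta_i$ kills $F_5$. This is impossible, since the weight $5$ occurs only once in $M^U$.

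In type (b), write $V_3=Y\oplus ky$, with $Y$ of weight $1$ and $y$ of weight $5$. Let $c_2,c_5$ be a weight basis of $V_2$. The only possible non-zero actions are $\theta_4:Y\to ky$ and $\theta_4:kc_5\to kc_2$. If either occurs, some $v\in\Sigma^+$ of weight $3$ has $\theta_4v\notin\Sigma$. By weights, $\theta_1v\in\Sigma$ and $\theta_2v=0$. So $\theta_4v$ is a $U$-fixed vector of weight $0$ outside $\Sigma$, which is again impossible.

**Step 3: commutators.** In type (a), put $Y=\langle y_3,y_6\rangle$. In type (b), put $F_3=Y\otimes c_2$ and $F_6=Y\otimes c_5$. In both types, $Y\otimes V_2=F_3\oplus F_6$, where $F_j$ is a plane of singular vectors of weight $j$. The wedge product in both factors gives a symmetric form $*$ on $(Y\otimes V_2)^*$, which pairs $F_3^*$ and $F_6^*$ perfectly.

By Step 2 and the weights, the restrictions of the $\theta_i$ to $Y\otimes V_2$ are
$$\theta_1=x_4\otimes\varphi+x_0\otimes\psi',\qquad\theta_2=x_1\otimes\psi,\qquad\theta_4=x_0\otimes\varphi',$$
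with $\varphi,\varphi'\in F_3^*$ and $\psi,\psi'\in F_6^*$. By Lemma 6.3, $U$ fixes no non-zero vector of $F_3$ or $F_6$. So $\varphi,\varphi'$ is a basis of $F_3^*$, and $\psi\ne0$.

As $U$ is abelian, the commutator map vanishes on the span of its image in the first level of $Q$. Applying this to $(\theta_1,\theta_2)$ and $(\theta_4,\theta_2)$ gives $\varphi*\psi=\varphi'*\psi=0$. Hence $\psi=0$, a contradiction.

This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Let $p\ge5$. By [Se] and [LS], $\mathbf G$ has one class of maximal connected subgroups $\mathbf X\cong\mathrm{PGL}_3$. The normalizer $\mathbf X.2$ induces a graph automorphism, and $L|_{\mathbf X}$ has the character of the sum of the Weyl modules $W(4,4)$ and $W(1,1)$. As in [C3, §4], there is one $\mathrm{Inndiag}(G)$-class of each of the two finite groups $X$, with normalizer $X.2$.

Let $F$ be the standard $p$-Frobenius map. By the Lang–Steinberg theorem we may take $\mathbf X$ to be $F$-stable and split, with split maximal torus $\mathbf T_X$. Let $\tau\in\mathbf X.2$ induce the inverse-transpose map, so that $F(\tau)=\tau$. We show that a lift $\tilde\tau$ to the simply connected group satisfies
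$$F(\tilde\tau)=\Big(\frac6p\Big)\tilde\tau.\tag{11}$$

**The roots on $\mathbf T_X$.** The zero weight has multiplicity $7$ on $L$, so $\mathbf T=C_{\mathbf G}(\mathbf T_X)$ is a maximal torus. Let $\nu_1,\nu_2$ be the simple roots of $\mathbf X$, and put $\eta=\nu_2-\nu_1$. From the character of $L$ we read off:

* heights $8,7,6$ occur with multiplicities $1,2,4$;
* the non-zero weights of height $0$ are $\pm\eta$, three times each, and $\pm2\eta$, once each;
* the weights of height $1$ are $\nu_1-\eta,\ \nu_1,\ \nu_2,\ \nu_2+\eta$, with multiplicities $2,5,5,2$.

Order the weights first by height and then by the coefficient of $\eta$. This defines a positive system for $\mathbf G$ that $F$ preserves and $\tau$ reverses. So $\mathbf T$ is split, and $\tau$ inverts it.

Let $l_i$ be the height of the restriction of the simple root $\alpha_i$, in Bourbaki's numbering. The multiplicities of heights $8,7,6$ force $l_1=1$, $l_3=0$ and $l_4=1$. They also force either $l_2=l_5=0\ne l_6$ or $l_5=l_6=l_7=0$. The latter gives too many roots of height $0$. Since the highest root has height $8$, we get $(l_i)=(1,0,0,1,0,1,0)$.

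Write $\alpha_{ij\dots}=\alpha_i+\alpha_j+\cdots$. The roots $\alpha_4,\alpha_{2345},\alpha_6,\alpha_{567}$ all have height $1$. It follows that $\alpha_2,\alpha_3,\alpha_5$ restrict to $\eta$, that $\alpha_7$ restricts to $2\eta$, and that $\alpha_4,\alpha_6$ restrict to $\nu_1-\eta$. By multiplicities, $\alpha_1$ restricts to $\nu_1$. Pairing with the simple roots now verifies that
$$\begin{aligned}
\nu_1^\vee&=4\alpha_1^\vee+6\alpha_{34}^\vee+6\alpha_{56}^\vee+4\alpha_{24}^\vee+\alpha_{45}^\vee,\\
\nu_2^\vee&=4\alpha_{13}^\vee+6\alpha_{245}^\vee+6\alpha_{67}^\vee+4\alpha_{345}^\vee+\alpha_{234}^\vee .
\end{aligned}\tag{12}$$
The five roots in line $i$ are exactly those restricting to $\nu_i$. They are linearly independent modulo $p$.

**The element $\tau$.** The Chevalley involution $n_0:e_\gamma\mapsto-e_{-\gamma}$ is a product of standard Weyl group representatives, so it lies in $E_7(p)$; see for example [Ko, §3]. Write $\tau=n_0t$ with $t\in\mathbf T^F$.

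Let $e=\sum a_\gamma e_\gamma$ be the standard $\nu_i$-root vector of $\mathbf X$, so that $a_\gamma\in\mathbb F_p$. Then $[e,-\tau e]=h_{\nu_i}$. The Cartan component of this bracket is $\sum a_\gamma^2\,\gamma(t)\,h_\gamma$. So, modulo squares of $\mathbb F_p^\times$, the value $\gamma(t)$ equals the coefficient of $\gamma^\vee$ in (12).

The weight lattice is generated by the roots and the fundamental weight $\varpi_7$. Hence $t$ has an $F$-fixed lift exactly when $(2\varpi_7)(t)$ is a square. Modulo twice the root lattice,
$$2\varpi_7\equiv\alpha_2+\alpha_5+\alpha_7\equiv\alpha_1+\alpha_{13}+\alpha_{24}+\alpha_{34}+\alpha_{56}+\alpha_{67}.$$
Therefore $(2\varpi_7)(t)\equiv4^3\cdot6^3\equiv6$ modulo squares. This proves (11).

**Conclusion.** Let $\sigma$ be the $q$-Frobenius map. The linear and unitary groups $X$ are the fixed groups on $\mathbf X$ of $\sigma$ and $\tau\sigma$. Neither has a subgroup of index $2$, so both lie in the simple group.

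The maps $\sigma$ and $\tau\sigma$ agree on $\tilde\tau$. By (11), in both cases $X.2\le G$ exactly when $6$ is a square in $\mathbb F_q$, that is, when $q\equiv\pm1,\pm5\pmod{24}$. The $\mathrm{Inndiag}(G)$-class splits into two $G$-classes exactly in this case.

It remains to find the stabilizers. The linear group is $F$-stable. For the unitary group, choose $\tilde x$ with $\sigma(\tilde x)=\tilde x\tilde\tau$, and put $\tilde y=\tilde xF(\tilde x)^{-1}$. Let $x,y$ be their images in $\mathbf G$. Then $x\mathbf Xx^{-1}$ is $\sigma$-stable of unitary type, and it is normalized by $F$ followed by conjugation by $y$. By (11), $\sigma(\tilde y)=\big(\frac6p\big)\tilde y$. So this automorphism has image $\phi$ in $\mathrm{Out}(G)$ if $6$ is a square modulo $p$, and image $\delta\phi$ otherwise. ∎
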